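\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}[1]{\mathcal{OPT}(#1)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}

\title{Approximating the Minimum Equivalent Digraph within $1.499995$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The MEG (minimum equivalent graph) problem asks for the fewest edges of a
digraph that preserve its reachability relation. The best performance
guarantee known for this NP-hard problem is $3/2-\varepsilon_0$, where the
bound proved on $\varepsilon_0$ is $2^{-331}$. This paper gives a
deterministic polynomial-time algorithm with performance guarantee
$3/2-5\cdot 10^{-6}$. The same guarantee holds for the minimum SCSS (strongly
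connected spanning subgraph) problem.

The algorithm uses local improvement to find a cover of the vertices by paths
and cycles in which $2$-cycles are limited. The analysis shows that every
other kind of component, if it occurs often, leads to a saving.
\end{abstract}

\section{Introduction}

A \emph{minimum equivalent graph (MEG)} of a digraph is a smallest set of its
edges with the same transitive closure. When the digraph is strongly
connected, finding one is the \emph{minimum SCSS problem}. Moyles and Thompson
\cite{MT} split a general instance into one SCSS instance per strong component
and one acyclic instance, and the latter can be solved exactly in polynomial
time \cite{AGU}. A performance guarantee for the minimum SCSS problem is
therefore also one for the MEG problem, and we consider only strongly
connected digraphs.

Khuller, Raghavachari and Young \cite{KRY} obtain any guarantee above
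$\pi^2/6\approx1.645$ by contracting long cycles, and lower this to about
$1.617$ in \cite{KRY2}. Vetta \cite{V}, and Berman, DasGupta and Karpinski
\cite{BDK}, give algorithms with guarantee $3/2$ based on a matching lower
bound. (Gaps in these two analyses are discussed in \cite{BDK,HY}.) Recently
Hajiaghayi and Yun \cite{HY} were the first to go below $3/2$. Their guarantee
is $3/2-\varepsilon_0$ with $\varepsilon_0>2^{-331}$.

\subsection{Our Results}

We prove a performance guarantee of $1.499995=3/2-5\cdot10^{-6}$. This raises
the proven margin below $3/2$ from $2^{-331}$ to more than $2^{-18}$.

We build on the framework of Hajiaghayi and Yun. From their paper we take the
completion of a matching to an SCSS around prescribed pieces, the contraction
of long cycles in a skeleton derived from a linear program, and the plan of
solving exactly the part of the graph that is far from a small set of hubs.
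Their main step then samples long paths from a fractional path cover at two
different scales. We do without that step. The new ingredients are as follows.

\begin{itemize}
\item A local improvement algorithm finds a single integral cover by paths and
cycles in which at most two thirds of the relevant edges lie on $2$-cycles
(Section~\ref{sec-two}).
\item A refined completion procedure saves edges on most cycles of length at
least four (Section~\ref{sec-complete}). A greedy procedure handles the
triangles and the remaining $4$-cycles (Section~\ref{sec-short}).
\item A potential argument shows that two consecutive distance layers suffice
to cut off the far part of the graph. Consequently we may assume that the
number of vertices decays geometrically with the distance from the hubs, and
the paths of the cover can then be attached cheaply (Sections~\ref{sec-layers}
and~\ref{sec-paths}).
\end{itemize}

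The result falls well short of $4/3$, which is the natural goal
(Section~\ref{sec-open}). The running time is polynomial but not practical.

\subsection{Other Related Work}

Zhao, Nagamochi and Ibaraki \cite{ZNI} achieve $5/3$ in linear time. The
problem is MAX SNP-hard \cite{KRY}, even without cycles longer than five
\cite{BDK}. For weighted digraphs, Frederickson and J\'aJ\'a \cite{FJ} obtain
a guarantee of $2$. Local improvement by exchanges of bounded size is a
standard tool for packing problems \cite{HS}, and our layer argument is a form
of region growing \cite{LR}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple strongly connected digraph with $n\ge2$
vertices and a fixed root $r$. We fix a minimum SCSS $H^*$ and write
$\Opt{G}=|H^*|=n+d$. For a set $A$ of edges, $A[X]$ denotes those with both
ends in $X$. Paths and cycles are directed and simple. Contraction deletes
loops, but keeps parallel edges and their identities. We call the vertices of
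a contracted graph \emph{nodes}.

A \emph{piece} is a strongly connected subgraph, possibly a single vertex. Its
\emph{rank} is its number of edges, minus its number of vertices, plus one.
Thus a cycle has rank $1$, and an SCSS of rank $k$ has $n-1+k$ edges. Rank is
additive: expanding a node of a piece into the piece that it stands for adds
the rank of the latter. For a family $\cC$ of vertex-disjoint pieces,
$\cost(\cC)$ is the sum of their ranks plus their number.

Following \cite{HY}, an edge $(u,v)$ with $u,v\ne r$ is \emph{extendible} if
$v$ reaches $r$ in $G-u$ and $r$ reaches $u$ in $G-v$. All branchings below
are spanning and, unless we say otherwise, rooted at $r$. An edge that lies in
some incoming branching and in some outgoing branching is extendible. A
\emph{cover} is a set $M$ of extendible edges with distinct tails and distinct
heads. Covers are the matchings of a bipartite graph on two copies of $V$. The
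components of $(V,M)$ are cycles and paths, where an isolated vertex such as
$r$ counts as a path. The number of paths is $p(M)=n-|M|$. If $S$ is the set
of vertices in the pieces of $\cC$, let
\[
 \gain(\cC,M)=\tfrac12|M[S]|-\cost(\cC).
\]

Let $C$ be a cycle of a cover. A vertex $v$ of $C$ is an \emph{exit} if some
path from $v$ to $r$ meets $C$ only in $v$. It is an \emph{entry} if some path
from $r$ to $v$ does so. The cycle is \emph{passable} if one of its edges goes
from an exit to an entry. Every cycle has an exit $u$, and it has a second one
because the successor of $u$ reaches $r$ in $G-u$. Likewise it has two
entries. It follows that every triangle is passable. A cycle is \emph{easy} if
it is a passable $4$-cycle or has length at least five.

\section{Lower Bounds on $\Opt{G}$}

We use two lower bounds, both in essentially the form given in \cite{HY}. The
first says that a small SCSS contains a large cover.

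\begin{lemma}[Cover Lemma]\label{cover}
There is a cover $F^*$ without cycles such that $p(F^*)\le d+2$ and every
subpath of $F^*$ lies on a cycle of $G$.
\end{lemma}

\begin{proof}
Let $F^*$ be the intersection of an incoming and an outgoing branching of
$H^*$. It is a cover without cycles, and $|F^*|\ge2(n-1)-(n+d)$. Given a
subpath with at least two vertices, go from its last vertex to $r$ in the
first branching, and from $r$ to its first vertex in the second. This walk
meets the subpath only at its two ends, so it contains a path that closes the
required cycle. A single vertex lies on a cycle by strong connectivity.
\end{proof}

The second bound is the \emph{cut relaxation}: minimize $x(E)$ over $x\ge0$,
subject to the edges leaving each nonempty proper subset of $V$ having total
weight at least one. Let $x$ be an optimal extreme point, so that
$x(E)\le n+d$. We use three known facts.
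\begin{itemize}
\item Every extreme point has at most $3n-4$ positive coordinates \cite{HY}.
This sharpens the bound of Melkonian and Tardos \cite{MeT}.
\item Every feasible point dominates a convex combination of incoming
branchings, and also one of outgoing branchings (Edmonds; see \cite{Sch}).
\item The matching polytope of a bipartite graph is described by nonnegativity
and the degree constraints \cite{Sch}.
\end{itemize}

\begin{lemma}[Skeleton Lemma]\label{skeleton}
In polynomial time one can find an SCSS $K$ with fewer than $2n$ edges and,
given any $S\subseteq V$, a cover $M$ such that
\[
 \tfrac12|M[S]|-p(M)\ \ge\ \frac{|K[S]|}{22}-\frac{n}{220}-2d-3 .
\]
\end{lemma}

\begin{proof}
Give each edge the price $\pi_e=\max(0,\frac1{11}-x_e)$. Then
$x_e\pi_e\le1/484$, and this product vanishes unless $0<x_e<\frac1{11}$. A
vertex with $D$ outgoing edges of positive weight has at most $1.1(D-1)$
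outgoing edges in this range, because all $D$ are in the range only if
$D\ge12$. So at most $2.2n$ edges are in the range, and
$\sum_e x_e\pi_e\le n/220$. Let $K$ be the union of a cheapest incoming and a
cheapest outgoing branching. Then $\pi(K)\le n/110$, whence
\[
 x(E[S])\ \ge\ |K[S]|/11-n/110 .
\]

Let $x^-,x^+\le x$ be convex combinations of incoming and of outgoing
branchings, and let $y$ be their coordinatewise minimum. Then $y$ is a convex
combination of covers, and $y(E)\ge 2(n-1)-x(E)\ge n-d-2$. Also
$(x-y)(E)\le2d+2$. A cover $M$ maximizing $|M|+\frac12|M[S]|$ therefore has
\[
 |M|+\tfrac12|M[S]|\ \ge\ (n-d-2)+\tfrac12x(E[S])-(d+1). \qedhere
\]
\end{proof}

\section{Completion Algorithm}\label{sec-complete}

The next lemma turns gain into a small SCSS. Without the term $g/10$, the
bound is that of Hajiaghayi and Yun \cite{HY}. The saving on passable
$4$-cycles is new.

\begin{lemma}[Completion Lemma]\label{complete}
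Let $M$ be a cover and $\cC$ a family of disjoint pieces with vertex set $S$.
Let $g$ be the total length of the easy cycles of $M$ that are disjoint from
$S$. In polynomial time one can find an SCSS whose number of edges is at most
\[
 \tfrac32n+p(M)-\gain(\cC,M)-g/10 .
\]
\end{lemma}

\begin{proof}
Let $U=V-S$. Give each piece a credit of its rank plus one. Give each path of
$(U,M[U])$ with $m$ vertices a credit of $(m+1)/2$. A cycle of $M[U]$ gets $1$
if it is a $2$-cycle, $3/2$ if it is longer and passable, and $2$ otherwise.
No cycle gets more than half its length, and an easy cycle gets at most $2/5$
of its length. The total credit is thus at most
\[
 \cost(\cC)+|U|-\tfrac12|M[U]|-g/10 .
\]
At least $|U|-p(M)$ edges of $M$ have their tail in $U$, and at most
$|S|-|M[S]|$ of these enter $S$. Hence the total credit is at most
$n/2+p(M)/2-\gain(\cC,M)-g/10$. It suffices to build an SCSS whose rank
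exceeds the total credit by at most $p(M)/2$.

\paragraph{Preparation.}
Make each cycle with credit $2$ a piece. Next suppose that a cycle of $M$
meets a piece but is not confined to it. When the pieces are contracted, its
image contains a cycle that passes through a piece and otherwise consists of
whole paths of $M[U]$. Merge everything on this cycle into one piece. The
total rank grows by one. This is paid for, since either the number of pieces
drops or a path with credit at least one disappears. Repeat until every cycle
of $M$ lies within one piece or avoids all pieces. Now pay for the ranks of
the pieces, leaving each piece one unit.

\paragraph{Growth.}
We grow the piece $R$ containing $r$, starting from $\{r\}$ if there is none.
Call the cycles with credit $3/2$ \emph{light}. Each will be absorbed as a
whole. From now on $U$ denotes the set of \emph{plain} vertices, those outside
$R$, the other pieces and the light cycles. They hold a joint credit of
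$|U|-\frac12|M[U]|$.

Contract $R$, the other pieces and the light cycles. An \emph{ear} is a cycle
through $R$ in this graph. Absorbing an ear into $R$ costs one unit, plus one
for each light cycle on it. Call half a unit a \emph{token}. After paying for
its light cycles, an ear releases
\begin{itemize}
\item two tokens for each piece on it other than $R$, and one for each light
cycle;
\item one token for each edge of $M[U]$ with both ends on it;
\item one token for each of its plain vertices that lacks a predecessor in
$M[U]$, and one for each that lacks a successor.
\end{itemize}
An ear that releases two tokens pays for itself.

Suppose an edge goes from $R$ to a plain vertex $a$. If $a$ has a successor
$a'$ in $M[U]$, extendibility gives an ear beginning $R,a,a'$. Otherwise take
any ear beginning $R,a$. This \emph{standard ear} releases a token. It
releases two if $a$ has no predecessor in $M[U]$ or lies on a $2$-cycle of
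$M[U]$. Standard ears for edges entering $R$ are defined symmetrically. Until
$R$ spans $G$, apply the first of the following rules that is applicable.

\emph{Rule 1: some edge, in either direction, joins $R$ to a piece or gives
one of the two-token standard ears just described.} Absorb an ear through that
piece, or that standard ear. It pays for itself.

\emph{Rule 2: some edge joins $R$ to a plain vertex $a$.} Absorb its standard
ear, borrowing one token. Since Rule~1 did not apply, no edge of $M$ had
exactly one end in $R$. So the component of $M$ containing $a$ was disjoint
from $R$. It is not a $2$-cycle, by Rule~1, and longer cycles have no plain
vertices. It is therefore a path of $M$ that now meets $R$ for the first time.
Thus at most $p(M)$ tokens are borrowed in all.

\emph{Rule 3: every edge leaving or entering $R$ has its other end on a light
cycle.} Take a light cycle $C$ that is entered from $R$, and an edge $(u,v)$
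of $C$ from an exit to an entry. Follow a path from $u$ to $R$ that meets $C$
only in $u$. If it has more than one edge, its last edge leaves another light
cycle. We then obtain an ear through two light cycles, which pays for itself.
Otherwise $u$ has an edge into $R$. Now the symmetric argument gives either an
ear through two light cycles or an edge from $R$ to $v$. In the last case go
from $R$ to $v$, around $C$ to $u$, and back to $R$. This absorbs $C$ at a
cost of one, which is less than its credit.
\end{proof}

\section{The Main Algorithm}

We use the constants
\[
 \varepsilon=5\cdot10^{-6},\qquad \eta=5\cdot10^{-7},\qquad
 \delta=2(\varepsilon+\eta)=1.1\cdot10^{-5},\qquad \ell=10^7 .
\]
Instances with $n<10^{10}$ are solved by exhaustive search. Otherwise the
algorithm runs the following steps for every possible value of $d$, omitting
values that contradict the Cover Lemma. To \emph{offer} a pair $(\cC,M)$ is to
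apply the Completion Lemma to it. The smallest SCSS found is returned.

\begin{enumerate}
\item Find a largest cover $M_0$, and offer $(\emptyset,M_0)$.
\item Contract long cycles of the skeleton, and offer the resulting pieces
(Section~\ref{sec-long}).
\item Solve the deep layers exactly, and offer the solutions with $M_0$
(Section~\ref{sec-layers}).
\item Find a cover $M$ with few $2$-cycles, and offer $(\emptyset,M)$
(Section~\ref{sec-two}).
\item Join the paths of $M$ to the hubs, and offer the resulting pieces with
$M$ (Section~\ref{sec-paths}).
\item Greedily collect triangles and $4$-cycles of $M$ into pieces, and offer
these with $M$ (Section~\ref{sec-short}).
\end{enumerate}

\begin{theorem}\label{main}
The algorithm runs in polynomial time and returns an SCSS with at most
$(3/2-\varepsilon)\Opt{G}$ edges. Hence the minimum SCSS problem and the MEG
problem have deterministic polynomial-time algorithms with performance
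guarantee $1.499995$.
\end{theorem}

The running time is treated in Section~\ref{sec-imp}. For the guarantee,
consider the run with the correct $d$, and \emph{assume for the rest of this
section that no offer meets the bound}. We derive a contradiction.

Step~1 gives at most $\frac32n+d+2$ edges. This meets the bound if
$d\ge1.05\cdot10^{-5}n$, so
\[
 d+\eta n\le\delta n .
\]
Any SCSS with at most $\frac32n+d-\varepsilon n$ edges also meets the bound.
Therefore every offer with $p(M)\le d+\eta n$ satisfies
\begin{equation}\label{fail}
 \gain(\cC,M)+g/10<\delta n/2 .
\end{equation}

\subsection{Long cycles}\label{sec-long}

Let $K$ be given by the Skeleton Lemma. A cycle in a contraction of $G$ is
\emph{basic} if at most one of its edges is outside $K$. As in \cite{HY}, we
contract long basic cycles; here ``long'' means at least $91$ edges. When none
is left, call the contracted graph $\hat G$ and the image of the skeleton
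$\hat K$. Since $\hat K$ is strongly connected, every edge of $\hat G$ lies on
a basic cycle. Every basic cycle of $\hat G$ has at most $90$ edges.

A node of $\hat G$ is \emph{large} if it contains more than one vertex. Let
$S_1$ be the set of vertices in large nodes. Suppose that $j$ cycles were
contracted and that the number of nodes dropped by $t$. Then $j\le t/90$ and
$|K[S_1]|\ge t$. The contracted edges turn the large nodes into at most $j$
pieces of total rank $j$. Offer these pieces with the cover $M'$ that the
Skeleton Lemma gives for $S_1$.

If $t\ge n/5$, the gain of this offer minus $p(M')$ is at least
\[
 \frac t{22}-\frac n{220}-\frac t{45}-2d-3\ \ge\ \frac n{9900}-2d-3
 \ >\ \varepsilon n ,
\]
and the offer meets the bound. So $t<n/5$, and
\begin{equation}\label{small}
 j<n/450,\qquad |S_1|\le t+j<0.2023\,n .
\end{equation}

\subsection{Layers}\label{sec-layers}

A node of $\hat G$ is a \emph{hub} if it contains $r$, or if the in- and
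out-degrees in $K$ of its vertices sum to more than $10^{10}$. There are at
most $4n/10^{10}+1\le5n/10^{10}$ hubs. They form layer $0$. Layer $i+1$
consists of the nodes in no earlier layer that share a basic cycle with a node
of layer $i$. Each basic cycle, and hence each edge, lies within two
consecutive layers. A vertex of $G$ belongs to the layer of its node. Let
$a_i$ be the number of vertices in layer $i$, and let $f_i=\sum_{k>i}a_k$.

A closed walk in $G$ is \emph{local} if it stays inside one node or projects
to a basic cycle of $\hat G$. Every basic cycle is the projection of a local
walk, because nodes are strongly connected. A function $h$ on the edges is a
\emph{potential difference} if $h(u,v)=\phi(v)-\phi(u)$ for some function
$\phi$ on the vertices. In a strongly connected digraph, this holds exactly
when $h$ sums to zero around every cycle.

\begin{lemma}\label{potential}
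If $h\colon E\to\mathbb R$ sums to zero on every local walk, then $h$ is a
potential difference.
\end{lemma}

\begin{proof}
Subtracting a potential difference preserves the hypothesis. Inside each node
$h$ is a potential difference, so we may assume that it vanishes there. All
cycles of $\hat K$ are basic, so $h$ is now a potential difference on
$\hat K$. We may assume that it vanishes there too. Each remaining edge lies
on a local walk on whose other edges $h$ vanishes. Hence $h=0$.
\end{proof}

For $2\le i\le100$, let $G_i$ be the following graph on the vertices of the
layers $i,i+1,\dots$. It has the edges inside the nodes of these layers, and
the edges of the basic cycles that lie within these layers. Its weak
components are strongly connected. The algorithm finds a minimum SCSS of each
component (Lemma~\ref{width}), and offers this family $\cC_i$ with $M_0$.

\begin{lemma}[Layer Lemma]\label{layer}
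$\cost(\cC_i)\le a_i+2a_{i+1}+d$.
\end{lemma}

\begin{proof}
Define $N$ like $G_i$, but using only the layers $i$ and $i+1$. Let $N$ have
$z$ components. Call an edge of $G$ \emph{deep} if both its ends are beyond
layer $i$. The edges of $G_i$ are the deep edges and the edges of $N$. Let $J$
consist of the deep edges of $H^*$, together with an incoming and an outgoing
branching with a common root in each component of $N$. Every vertex is the
tail of an edge of $H^*$, so
\[
 |J|\le(f_i+d)+2(a_i+a_{i+1}-z).
\]

We claim that $J$ strongly connects each component of $G_i$. Let $X$ be the
set of vertices reachable in $J$ from some vertex of $G_i$. The indicator
$1_X$ is constant on each component of $N$. Put $h(u,v)=1_X(v)-1_X(u)$ on deep
edges, and $h=0$ on all other edges of $G$. On a local walk that lies beyond
layer $i$, the sum of $h$ telescopes to zero. Any other local walk either has
no deep edge or lies in $N$, and then $h$ vanishes on it. By
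Lemma~\ref{potential}, $h$ is a potential difference. But $h\ge0$ on the
strongly connected spanning subgraph $H^*$, so the potential is constant and
$h=0$. Thus no edge of $G_i$ leaves $X$, which proves the claim.

The graph $G_i$ has $f_i+a_i$ vertices. Each of its components meets layer
$i$, so there are at most $z$ of them. Therefore
$\cost(\cC_i)\le|J|-(f_i+a_i)+2z$, and the lemma follows.
\end{proof}

At least $f_i-p(M_0)$ edges of $M_0$ have their tail beyond layer $i$, and
these have both ends in $G_i$. By (\ref{fail}) and the Layer Lemma,
$f_i/2\le a_i+2a_{i+1}+2\delta n$. Substituting $a_i=f_{i-1}-f_i$ gives
\[
 f_{i+1}\le \tfrac12f_{i-1}+\tfrac14f_i+\delta n\qquad(2\le i\le100).
\]
Define $u_1=u_2=1$ and $u_{i+1}=\frac12u_{i-1}+\frac14u_i$. By induction,
$f_i\le(u_i+4\delta)n$ for $1\le i\le101$. Since $u_{11}=0.20063\ldots$ and
$u_{101}\le(3/4)^{50}<\delta$, we obtain
\begin{equation}\label{decay}
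 f_{11}<0.201\,n,\qquad f_{101}\le5\delta n .
\end{equation}

\paragraph{Links and the core.}
For each node in a layer $k\ge1$, fix a \emph{parent} in layer $k-1$ and a
basic cycle through both. This cycle lies within the layers $k-1$ and $k$.
Following these cycles gives every vertex a walk in $\hat G$ to a hub and a
walk from that hub. We call these walks its two \emph{links}. Each uses at
most $89$ edges per cycle. Consequently:
\begin{itemize}
\item a link of a vertex in layer at most $11$ has at most $979$ edges;
\item any link visits at most $14\cdot89=1246$ nodes of the layers
$1,\dots,13$.
\end{itemize}

The parents define one tree for each hub. Choose a minimal set of edges of
$\hat G$ that connects these trees in the undirected sense. For each chosen
edge, take a basic cycle through it and the fixed cycles that lead from its
two ends to their hubs. Together with the hubs, these cycles form a strongly
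connected subgraph $B$ of $\hat G$, the \emph{core}. Each chosen edge
contributes at most $205$ cycles that meet the layers up to $101$. By
(\ref{decay}), the number of nodes of the core is
\begin{equation}\label{core}
 |B|\ \le\ 205\cdot90\cdot5n/10^{10}+f_{101}\ \le\ 6\delta n .
\end{equation}

\subsection{Removing $2$-cycles}\label{sec-two}

Call a vertex \emph{shallow} if its layer is at most $11$. \emph{Mark} each
edge of $G$ that has a shallow end and has no end in $S_1$. The two edges of a
$2$-cycle are either both marked or both unmarked.

Let $p_0=d+\lfloor\eta n\rfloor$. Start with $M=M_0$. While it is possible,
change at most $8\ell$ edges so as to obtain a cover with at most $p_0$ paths
and with fewer marked $2$-cycles. From now on $M$ is the final cover. It has
$p(M)\le d+\eta n\le\delta n$.

For the analysis, cut the paths of $F^*$ into paths of at most $\ell$ vertices
by deleting at most $n/\ell$ edges. Call the result $F$. Then
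$p(F)\le d+2+n/\ell\le\delta n$. Give a \emph{weight} to each marked edge of
$M$ that is not on a $2$-cycle of $M$. The weight is $3$ if the reverse edge
is in $F$, and $1$ otherwise.

\begin{lemma}[Exchange Lemma]\label{exchange}
The total weight is at least the number of marked edges of $M$, and this
number exceeds $0.394\,n$.
\end{lemma}

\begin{proof}
View $M$ and $F$ as bipartite matchings. Along each alternating path or cycle
of $M\mathbin{\triangle}F$, delete every $\ell$th edge of $F$. This leaves a
cover $F'$ with $p(F')\le d+2+2n/\ell\le p_0$. Each component $A$ of
$M\mathbin{\triangle}F'$ has at most $4\ell$ edges. The set
$M\mathbin{\triangle}A$ is a cover, and its number of paths differs from
$p(M)$ by at most one. These differences sum to $p(F')-p(M)$.

If $p(M)<p_0$, let each component form a group. If $p(M)=p_0$, pair each
component that adds a path with a distinct component that removes one, and let
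the other components form groups by themselves. Switching any one group
changes at most $8\ell$ edges and respects the bound $p_0$. By the choice of
$M$, it creates at least as many marked $2$-cycles as it destroys.

Since $F$ has no cycle, every marked $2$-cycle of $M$ is destroyed by some
group. A marked $2$-cycle created by a group consists of an edge of $F-M$ in
that group and its reverse, which lies in $M$ and has weight $3$. No such
cycle is created by two groups. So there are at least as many edges of weight
$3$ as marked $2$-cycles of $M$. This proves the first claim.

By (\ref{small}) and (\ref{decay}), $M$ has at least
$n-\delta n-f_{11}-2|S_1|>0.394\,n$ marked edges.
\end{proof}

It remains to show that the components of $M$ cannot carry this much weight.
The offer $(\emptyset,M)$ and (\ref{fail}) settle one case at once:
\begin{equation}\label{easy}
 \text{the easy cycles of $M$ have total length less than $5\delta n$.}
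\end{equation}

\subsection{Paths}\label{sec-paths}

\emph{Trim} each path of $M$ to the part between its first and last shallow
vertices, discarding the paths that have none. Let $M_1$ consist of the
trimmed paths and the cycles of $M$ that meet $S_1$. Form a subgraph $D$ of
$\hat G$ from
\begin{itemize}
\item all large nodes, and an SCSS of the core with at most $2|B|$ edges;
\item the image of $M_1$;
\item for each trimmed path, the link into its first vertex and the link out
of its last vertex.
\end{itemize}
Each weak component of $D$ is strongly connected. Each one, except perhaps the
one containing the core, has a large node. In each component take an incoming
and an outgoing branching with a common root, which is large if possible.
Delete from $D$ the edges of $M_1[S_1]$ that are in none of these branchings.
Expand the large nodes, and offer the resulting pieces with $M$.

\begin{lemma}\label{paths}
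The paths of $M$ and the cycles of $M$ that meet $S_1$ together have fewer
than $0.053\,n$ marked edges.
\end{lemma}

\begin{proof}
Let $M_1$ have $\nu$ vertices outside $S_1$. Let $e_1$ of its edges have at
least one end outside $S_1$, and let $e_2$ of them have both ends outside.
Counting degrees gives $e_1+e_2\le2\nu$.

Let $D$ have $z$ components and $s\le j$ large nodes. It has at least $s+\nu$
nodes. At least $z-1$ roots are large, so at most $2(s-z+1)$ edges of
$M_1[S_1]$ remain in it. The links contribute at most $1958\,p(M)$ edges, and
the expansion adds $j$ to the rank. The cost of the pieces is therefore at
most
\[
 \bigl(e_1+2(s-z+1)+2|B|+1958\,p(M)\bigr)-(s+\nu)+2z+j
 \ \le\ e_1-\nu+2j+1970\,\delta n+2 .
\]
At least $e_1$ edges of $M$ have both ends in the pieces. Since
$\nu-e_1/2\ge e_2/2$, the gain is at least $e_2/2-2j-1970\,\delta n-2$.
Trimming removes at most two marked edges from each path. By (\ref{fail}) and
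(\ref{small}), the number of marked edges in question is at most
\[
 e_2+2\delta n\ \le\ \frac{2n}{225}+3944\,\delta n\ <\ 0.053\,n. \qedhere
\]
\end{proof}

\subsection{Triangles and $4$-cycles}\label{sec-short}

Let $\cQ$ be the set of triangles and impassable $4$-cycles of $M$ that avoid
$S_1$ and have a marked edge. These cycles lie within the layers up to $13$.
We build a new family $\cC$ of pieces in $G$, starting from the empty family.
Its vertex set $S$ never splits a cycle of $\cQ$. The cycles of $\cQ$ inside
$S$ are \emph{absorbed}.

A \emph{candidate} is a path $P$ of $G$ with at most $\ell$ vertices, such
that its last vertex is outside $S$ and only its first vertex may be in $S$.
We also require that $P$ lie on a cycle of $G$. Define
\begin{itemize}
\item $m(P)$, the number of edges of $M$ between $P-S$ and $S$, in either
direction;
\item $b(P)$, the number of unabsorbed cycles of $\cQ$ that meet $P$;
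\item $a(P)$, the number of these that are triangles or have two adjacent
vertices on $P$;
\item $\theta(P)$, which is $1$ if $P$ starts in $S$ and $12$ otherwise.
\end{itemize}
The \emph{score} of $P$ is $\sigma(P)=\frac12(m(P)+a(P))-\theta(P)$.

While some candidate $P$ has $\sigma(P)>b(P)/80$, do the following. Contract
the pieces, and the unabsorbed cycles of $\cQ$ that avoid $P$. Extend $P$ to
any cycle $Z$ of the contracted graph; one exists because $P$ lies on a cycle
of $G$. Expand $Z$ into a piece, which replaces the pieces on $Z$. For each
unabsorbed cycle of $\cQ$ that met $P$, add to this piece each maximal subpath
of the cycle that is still outside it, with the two edges at its ends. When no
such candidate remains, offer $(\cC,M)$.

\begin{lemma}\label{greedy}
At the end, at most $40\,\delta n$ cycles are absorbed, there are at most
$\delta n/20$ pieces, and $|M[S]|\le165\,\delta n$.
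\end{lemma}

\begin{proof}
Consider one step, and let $Z$ pass through $c$ contracted cycles of $\cQ$.
The cycle $Z$ itself raises the cost by at most $1$ if $P$ starts in $S$, and
by at most $2$ otherwise. Each of the $c$ cycles costs $1$. Each cycle counted
by $a(P)$ costs at most $1$, since at most one subpath of it lies outside $Z$.
Any other newly absorbed cycle is a $4$-cycle and costs at most $2$. Meanwhile
$M[S]$ acquires all edges of the newly absorbed cycles, and $m(P)$ further
edges. So the gain grows by at least $\sigma(P)+c/2$, and by $10$ more than
this if $P$ starts outside $S$.

Scores are multiples of $1/2$. Hence the gain grows by at least $1/2$ per
step, by at least $1/80$ per absorbed cycle, and by at least $10$ whenever the
number of pieces grows. By (\ref{fail}) the final gain is below $\delta n/2$.
This gives the first two bounds, and shows that there are at most $\delta n$
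steps. The final cost is then at most $2\delta n+80\,\delta n$, and
$|M[S]|=2(\gain+\cost)\le165\,\delta n$.
\end{proof}

Consider the final set $S$. A \emph{run} is a maximal subpath of $F$ outside
$S$. An unabsorbed cycle of $\cQ$ is \emph{useful} if it is a triangle or has
two adjacent vertices on one run. Let $k_1$ be the number of useful cycles,
and $k_2$ the number of other unabsorbed cycles of $\cQ$. The next lemma is
the reason for distinguishing passable cycles.

\begin{lemma}\label{useless}
$k_2\le2623\,\delta n$.
\end{lemma}

\begin{proof}
For each path of $F$, select the link into its first vertex and the link out
of its last vertex. For each piece of $\cC$, select both links of one of its
vertices. This makes at most $2.1\,\delta n$ links. The cycles of $\cQ$ are
disjoint and meet no large node. So at most
$1246\cdot2.1\,\delta n+|B|\le2623\,\delta n$ of them meet a selected link or
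the core. We show that every other unabsorbed $4$-cycle $C\in\cQ$ is useful.

If a run meets $C$, then the last vertex of $C$ on it is an exit. To see this,
follow the run to its end. There the path of $F$ either ends or enters a
piece. In both cases we can go on to $r$ through a selected link and the core
without touching $C$. In the same way, the first vertex of $C$ on a run is an
entry.

Suppose that $C$ is not useful. Then a run that meets $C$ does so in one
vertex or in two opposite vertices. So in each opposite pair one vertex is an
entry and the other is an exit. Write $C=(v_1,v_2,v_3,v_4)$, where $v_1$ is an
entry and $v_3$ is an exit. If $v_4$ is an exit, the edge $(v_4,v_1)$ makes
$C$ passable. If $v_4$ is an entry, the edge $(v_3,v_4)$ does. This
contradicts $C\in\cQ$.
\end{proof}

We have no control over $|S|$, because the cycles $Z$ may be long. In the next
proof $|S|$ cancels, much as overlaps cancel in the sampling argument of
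\cite{HY}.

\begin{lemma}\label{useful}
$k_1\le688\,\delta n$.
\end{lemma}

\begin{proof}
Extend each run by its predecessor in $F$, if it has one. By the Cover Lemma,
each resulting path $P$ is a candidate, so $\sigma(P)\le b(P)/80$. The runs
partition $V-S$, and at most $|S|$ of them have a predecessor. Summing over
them,
\begin{align*}
 \textstyle\sum m(P)&\ge2|S|-2p(M)-2|M[S]|, &
 \textstyle\sum a(P)&\ge k_1,\\
 \textstyle\sum\theta(P)&\le|S|+12\,p(F), &
 \textstyle\sum b(P)&\le4(k_1+k_2).
\end{align*}
Therefore
\[
 \frac{k_1}2-p(M)-|M[S]|-12\,p(F)\ \le\ \frac{k_1+k_2}{20}.
\]
By Lemmas~\ref{greedy} and~\ref{useless},
$0.45\,k_1\le(131.15+165+13)\,\delta n$.
\end{proof}

\subsection{The performance guarantee}

Every edge that has a weight lies on a component treated in Lemma~\ref{paths},
on an easy cycle, or on a cycle of $\cQ$. An absorbed or useful cycle of $\cQ$
has weight at most $12$. Any other cycle of $\cQ$ has weight at most $4$,
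because the two ends of an edge of weight $3$ would lie on one run. By
(\ref{easy}) and Lemmas~\ref{paths}--\ref{useful}, the total weight is at most
\[
 3\cdot0.053\,n+3\cdot5\,\delta n+12\,(40+688)\,\delta n+4\cdot2623\,\delta n
 \ =\ 0.159\,n+19243\,\delta n\ <\ 0.371\,n .
\]
The Exchange Lemma says that it exceeds $0.394\,n$. This contradiction proves
the performance guarantee in Theorem~\ref{main}.

\section{Implementation}\label{sec-imp}

An optimal extreme point of the cut relaxation, cheapest branchings and
maximum-weight covers can all be found in polynomial time \cite{Sch}. To find
a long basic cycle, try each choice of the edge outside $K$ and each path of
$90$ edges, and test by reachability whether the path can be closed, as in
\cite{KRY}. The basic cycles of $\hat G$, the exchanges of
Section~\ref{sec-two} and the candidates of Section~\ref{sec-short} have
bounded size and can be enumerated. Each of these loops makes at most $n$
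iterations.

Only Step~3 remains. Arnborg, Lagergren and Seese \cite{ALS} show that a
smallest edge set with a given monadic second-order property can be found in
polynomial time, given a tree decomposition of bounded width of the underlying
undirected graph. Being an SCSS is such a property. The following lemma thus
completes the proof of Theorem~\ref{main}. A similar decomposition by
depth-first search appears in \cite{HY}.

\begin{lemma}\label{width}
For $i\ge2$, a tree decomposition of $G_i$ whose width is bounded by an
absolute constant can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $K'$ be the union of the cycles of $\hat K$ that contain no hub. Its
components are strongly connected, have bounded degree, and have no cycle
longer than $90$. Distances in this proof are undirected distances in $K'$.
Take a depth-first search tree of a component, and let $T_c$ be the subtree
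rooted at a node $c$.

Suppose that an edge $(u,v)$ leaves $T_c$. Then $v$ was discovered before $c$.
Follow a path from $v$ to the root of the search until it first meets a proper
ancestor $c'$ of $c$. All earlier nodes of this path were finished before $c$
was discovered. With $(u,v)$ and the tree path from $c'$ to $u$, it therefore
forms a cycle through $c$. So $u$ and $v$ are within distance $90$ of $c$. An
edge entering $T_c$ shares a cycle with an edge leaving $T_c$, so its ends are
within distance $180$ of $c$.

For each edge $(u,v)$ of $K'$, put $u$ in the bags of all nodes on the tree
path between $u$ and $v$. This is a tree decomposition of $K'$. The bag of $c$
lies within distance $181$ of $c$, so it has bounded size.

Now take a basic cycle within the layers $i,i+1,\dots$. Each of its edges from
$K$ lies on a cycle of $\hat K$. That cycle contains no hub, since $i\ge2$.
Hence every edge of $G_i$ between distinct nodes has its ends within distance
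$89$ in $K'$. Enlarge each bag to all nodes within distance $89$ of it. Give
each node of $G_i$ outside $K'$ a bag of its own. Finally replace each node by
its vertices, of which there are at most $10^{10}$, and restrict the bags to
$G_i$.
\end{proof}

\section{Open Problems}\label{sec-open}

The main question is whether a performance guarantee of $4/3$ can be achieved.
This would match the known lower bound on the integrality gap of the cut
relaxation \cite{BDK}. We have not been able to prove or refute it. Our
analysis compares with an integral optimum, so it does not improve the upper
bound of $3/2$ on that gap either.

Most of our loss has a single source. Each end of a path of the cover is
charged for a link of about a thousand edges, so the argument works only when
$d$ is below roughly $10^{-5}n$. A way to attach these paths at a cost of a
few edges each would remove this bottleneck.

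\end{document}
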